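# A short proof of the three-monotone Erdős–Szekeres theorem, and its extension to every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cibulka, Matoušek and Paták proved that every sufficiently large planar set with distinct $x$-coordinates has $n$ points on the graph of a function whose derivative is convex or concave. We prove this in half a page, using one application of Ramsey's theorem and an explicit chain of parabolic arcs. A second elementary argument proves the analogous theorem for $k$-monotone functions for every $k$, which they left open. We also give short proofs of their other two theorems.

## 1. Introduction

For $k\ge2$, a function $F:\mathbb R\to\mathbb R$ is *$k$-monotone* if $F^{(k-2)}$ exists and is convex. A planar set is *$k$-monotone interpolable* if it lies on the graph of such a function. Our main subject is the following theorem.

**Theorem 1** (Cibulka, Matoušek and Paták [CMP, Theorem 1.2]). *For every $n$ there is an $N$ such that every $N$-point planar set with distinct $x$-coordinates has $n$ points on the graph of a function $F$ for which $F$ or $-F$ is 3-monotone.*

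### Previous work

The analogues for monotone and for convex functions are due to Erdős and Szekeres [ES]. Eliáš and Matoušek [EM] studied subsets whose $k$th divided differences all have the same sign. Such subsets exist by Ramsey's theorem, but they need not be interpolable, even for $k=3$. Indeed, 3-monotone interpolability cannot be tested on subsets of bounded size (Theorem 3 below). See [PW] for background on this extension problem.

The only earlier proof of Theorem 1 that I know is the one in [CMP]. It rests on the Kopotun–Shadrin characterization of interpolability by B-splines [KS], which is derived by duality from an integral representation of $k$-monotone functions. It applies Ramsey's theorem twice and then solves a linear system whose coefficients are B-spline values.

### What is new

**A simpler proof of Theorem 1 (Section 2).** The proof writes down the interpolant and checks its first two derivatives. It uses no B-splines, divided differences, representation theorem or duality. Its only outside ingredient is Ramsey's theorem, applied once.

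The colouring and the recurrence are normalized forms of those in [CMP]. The simplification is identity (2), which turns the recurrence directly into a 3-monotone function and makes the characterization in [KS] unnecessary.

**The theorem for every order (Section 3).** A different argument answers [CMP, Question 1.1]. To my knowledge, all cases $k\ge4$ were open.

**Theorem 2.** *Theorem 1 holds with "$k$-monotone" in place of "3-monotone" for every $k\ge2$, with $N$ depending on $k$ and $n$.*

**Short proofs of the other two theorems of [CMP] (Section 4).**

The three sections are independent, and none assumes general position. We regard a point set as the graph of a function $f:X\to\mathbb R$ and call the elements of $X$ *nodes*. A *parabola* is a polynomial of degree at most 2, and $x_+=\max(x,0)$.

We use Ramsey's theorem in its finite form: given $s,c,m$, every colouring of the $s$-subsets of a sufficiently large set with $c$ colours is constant on the $s$-subsets of some $m$-element set.

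## 2. Proof of Theorem 1

Assume $n\ge3$. For $b<c$ put
$$w_{b,c}(x)=\frac{(x-b)(x-c)}{c-b}.$$
This parabola is convex. It vanishes at $b$ with slope $-1$ and at $c$ with slope $+1$.

For nodes $a<b<c<d$, take the parabola interpolating $f$ at $b,c,d$ and subtract the one interpolating $f$ at $a,b,c$. The difference vanishes at $b$ and $c$, so it equals $e\cdot w_{b,c}$ for a number $e=e(a,b,c,d)$.

**Choosing the points.** Colour each set of five nodes according to whether $e(\text{first four})\le e(\text{last four})$. If $N$ is large, Ramsey's theorem gives $2n$ nodes on which the colour is constant. The $2n-3$ values of $e$ on their consecutive quadruples form a monotone sequence. Its middle term and the $n-2$ terms on one side of it are therefore all $\ge0$ or all $\le0$. Replacing $f$ by $-f$ if necessary, assume they are all $\ge0$.

Call these terms $e_1,\dots,e_{n-1}$, in order, and let $x_0<\dots<x_{n+1}$ be the nodes involved. Let $q_i$ be the parabola interpolating $f$ at $x_{i-1},x_i,x_{i+1}$, and put $w_i=w_{x_i,x_{i+1}}$. Then
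$$q_{i+1}-q_i=e_iw_i\qquad(1\le i<n).\tag{1}$$

**Splitting each $e_i$.** There are $u_1,\dots,u_n\ge0$ with $u_i+u_{i+1}=e_i$. If $(e_i)$ is nondecreasing, set $u_1=0$ and $u_{i+1}=e_i-u_i$. From $0\le u_i\le e_i$ we get $0\le u_{i+1}\le e_i$, and $e_i\le e_{i+1}$ continues the induction. If $(e_i)$ is nonincreasing, do the same from the other end.

**The interpolant.** For $1\le i<n$ define
$$r_i=q_i+u_iw_i=q_{i+1}-u_{i+1}w_i.\tag{2}$$
The two expressions agree by (1), and $r_i$ interpolates $f$ at $x_i$ and $x_{i+1}$. For $1<i<n$, the parabolas $r_{i-1}=q_i-u_iw_{i-1}$ and $r_i=q_i+u_iw_i$ satisfy
$$r_{i-1}'(x_i)=q_i'(x_i)-u_i=r_i'(x_i),\qquad r_{i-1}''\le q_i''\le r_i''.$$
Let $F=r_i$ on $[x_i,x_{i+1}]$, and continue the first and last arcs to infinity. Then $F$ interpolates $f$ at $x_1,\dots,x_n$. Its derivative is continuous and piecewise linear with nondecreasing slopes, so it is convex. ∎

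**Remark.** Only the $2n-4$ consecutive 5-tuples need to have the same colour. Moshkovitz and Shapira [MS, Theorem 3 and Corollary 1] show that, for $\ell\ge2$, every 2-colouring of the 5-subsets of an ordered set of size $2^{2^{2^{2\ell}}}$ admits an increasing sequence of $\ell+4$ elements whose consecutive 5-tuples have the same colour. Hence $N=2^{2^{2^{4n}}}$ suffices in Theorem 1.

## 3. Proof of Theorem 2

Call $F$ *good* if $F$ or $-F$ is $k$-monotone. Invertible affine changes of the variable preserve goodness, and so does adding a polynomial of degree less than $k$.

We shall pass to a subset on which $f$, minus a polynomial, grows much faster than $x^{j-1}$ and much slower than $x^j$ for some $j\in\{0,\dots,k\}$. The first condition is dropped if $j=0$ and the second if $j=k$. Interpolating such data by dilates of one good function leads to a linear system close to the identity, whose solution is positive.

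**Notation.** For $S\subseteq X$, let $p_S$ be the polynomial of degree less than $|S|$ interpolating $f$ on $S$. Its coefficient of $x^{|S|-1}$ is the divided difference $[S]$. Write $[S,x]$ for $[S\cup\{x\}]$, and put $\omega_S(x)=\prod_{s\in S}(x-s)$. Newton's formula and the recursion for divided differences state that, for distinct nodes,
$$f(x)-p_S(x)=[S,x]\,\omega_S(x),\qquad [T,y]-[T,x]=(y-x)[T,x,y].\tag{3}$$
For $a\in S$ and $T=S\setminus\{a\}$, they combine to give
$$f(x)-p_S(x)=\bigl([T,x]-[T,a]\bigr)\,\omega_T(x).\tag{4}$$

**Doubling.** Let $\varphi$ be strictly increasing on a finite set with least element $a$ and greatest element $b$. Call a triple $x<y<z$ *low* for $\varphi$ if $2\varphi(y)\le\varphi(x)+\varphi(z)$, and *high* otherwise. Taking $x=a$ or $z=b$ gives two facts.

- If all triples are low, then $\varphi-\varphi(a)$ grows by a factor of at least 2 at each step.
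- If all triples are high, then $\varphi(b)-\varphi$ shrinks by a factor of at least 2 at each step.

This is the idea of Rosenthal's dichotomy lemma, as presented by Bukh and Matoušek [BM]. Related reductions to separated growth rates appear in [BLN] and [P].

Fix an integer $r$ with $2^r\ge4^kn$, and put $C=2^{k-1}$. We apply Ramsey's theorem three times, each time calling the remaining set $X$. We take $N$ large enough that $k+rn$ nodes remain at the end.

### Step 1: choosing the nodes

First make all triples low, or all high, for $\varphi(x)=x$. Change the variable to $x-\min X$ or $\max X-x$, respectively, and discard the node $0$. Now the nodes are positive, and each is at least twice the preceding one.

Next make the sign ($+$, $0$ or $-$) of $[U]$ the same for all $(k+1)$-sets $U$. If the sign is $0$, then by (3) $f$ agrees on $X$ with a polynomial of degree less than $k$, and we are done. Otherwise we may assume it is $+$, replacing $f$ by $-f$ if necessary. By (3), the function $\varphi_T(x)=[T,x]$ is then strictly increasing on $X\setminus T$ for every $(k-1)$-set $T$.

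Finally, colour each $(k+2)$-set $U$ with $k$ bits, indexed by $j=0,\dots,k-1$. Bit $j$ records whether the triple in positions $j+1,j+2,j+3$ of $U$ is low or high for $\varphi_T$, where $T$ consists of the other $k-1$ elements of $U$. Pass to $k+rn$ nodes on which this colouring is constant.

### Step 2: subtracting a polynomial

Let $j$ be the index of the first high bit, or $j=k$ if there is none. Thus bit $j-1$ is low if $j>0$, and bit $j$ is high if $j<k$.

Let $S$ consist of the first $j$ and the last $k-j$ nodes. Put $Y=X\setminus S$ and $g=f-p_S$. By (3), $g$ has a constant nonzero sign on $Y$. Let $z_1<\dots<z_n$ be every $r$th node of $Y$. We claim that, with $s=z_i/z_l$,
$$0<\frac{g(z_l)}{g(z_i)}\le
\begin{cases}
C\,2^{-r}s^{1-j}&\text{if } i>l\text{ and }j>0,\\
C\,2^{-r}s^{-j}&\text{if } i<l\text{ and }j<k.
\end{cases}\tag{5}$$

Suppose $j>0$. Let $a$ be the node just before $Y$, and put $T=S\setminus\{a\}$. Since bit $j-1$ is low, all triples in $\{a\}\cup Y$ are low for $\varphi_T$. By (4), $|g/\omega_T|$ grows by a factor of at least 2 at each step along $Y$.

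For $x\in Y$, each of the $k-1$ factors $|x-t|$ of $|\omega_T(x)|$ lies between $\frac12\max(x,t)$ and $\max(x,t)$. Exactly $j-1$ elements of $T$ lie before $Y$, and the rest lie after it. So $|\omega_T(x)|/x^{j-1}$ varies on $Y$ by a factor of at most $C$. For $i>l$ it follows that
$$\frac{|g(z_l)|}{z_l^{\,j-1}}\le C\,2^{-r}\,\frac{|g(z_i)|}{z_i^{\,j-1}},$$
which is the first line of (5).

Suppose $j<k$. Let $b$ be the node just after $Y$, and put $T=S\setminus\{b\}$. All triples in $Y\cup\{b\}$ are high for $\varphi_T$, so $|g/\omega_T|$ shrinks by a factor of at least 2 at each step along $Y$. This time $|\omega_T(x)|/x^j$ varies by a factor of at most $C$. This gives the second line.

### Step 3: interpolating

Define
$$K(s)=\begin{cases}
(2-s)_+^{k-1}&\text{if }j=0,\\
2s^j/(1+s)&\text{if }0<j<k,\\
(2s-1)_+^{k-1}&\text{if }j=k.
\end{cases}$$
In the middle case, use the formula for $s\ge0$ and continue $K$ to $s<0$ by its Taylor polynomial of degree $k$ at $0$.

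The function $K$ is good. In the outer cases, $K^{(k-2)}$ is a constant multiple of a convex function. In the middle case, $K$ differs on $[0,\infty)$ from $2(-1)^j/(1+s)$ by a polynomial of degree $j-1$, so $K^{(k)}$ has constant sign on $\mathbb R$.

The formulas show that $K(1)=1$ and $K\ge0$ on $(0,\infty)$, and also that:

- for $s\ge2$, we have $K(s)=0$ if $j=0$, and $K(s)\le Cs^{j-1}$ otherwise;
- for $0<s\le\frac12$, we have $K(s)=0$ if $j=k$, and $K(s)\le Cs^j$ otherwise.

Consider the $n\times n$ matrix
$$A_{il}=\frac{g(z_l)}{g(z_i)}\,K(z_i/z_l).$$
Its diagonal entries are $1$. By (5), its other entries lie between $0$ and $C^22^{-r}\le1/(4n)$. So $A=I+E$, where $E$ is nonnegative with row sums at most $1/4$. The equation $Ac=\mathbf 1$ therefore has the solution
$$c=\mathbf 1-E\mathbf 1+E^2\mathbf 1-\cdots,$$
whose entries are all at least $1-\frac14-\frac1{16}-\dots=\frac23$. Put
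$$F(x)=p_S(x)+\sum_{l=1}^n c_l\,g(z_l)\,K(x/z_l).$$
The coefficients $c_lg(z_l)$ all have the same sign, so $F$ is good. Finally,
$$F(z_i)=p_S(z_i)+g(z_i)(Ac)_i=f(z_i)\qquad(1\le i\le n).\qquad∎$$

**Remark.** Convolving $K$ with a narrow, smooth, nonnegative bump of integral 1 keeps it good and changes $A$ arbitrarily little, so $c$ stays positive. Thus $F$ can be taken $C^\infty$, with $F^{(k)}\ge0$ everywhere or $F^{(k)}\le0$ everywhere.

## 4. The two examples

Write $\Delta^3G(x)=G(x+3)-3G(x+2)+3G(x+1)-G(x)$. Note that $(x-t)_+^2$ is 3-monotone for every $t$. As in [CMP], both examples are built from chains of tangent parabolas.

**Theorem 3** ([CMP, Theorem 1.3]). *For every even $n\ge4$ there is an $n$-point set that is not 3-monotone interpolable, although all its proper subsets are.*

A telescoping sum and the inverse function theorem replace the inductive construction of [CMP]. That construction also gives small integer coordinates, which we do not track.

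*Proof.* Write $n=2m+2$. Let $X$ consist of $0$, $3m$ and the $2m$ integers between them that are not divisible by 3. The functional
$$\Lambda(G)=\sum_{j=0}^{m-1}\Delta^3G(3j)=G(3m)-G(0)+3\sum_{j=0}^{m-1}\bigl(G(3j+1)-G(3j+2)\bigr)$$
involves exactly the values of $G$ on $X$. It is nonnegative for 3-monotone $G$, because
$$\Delta^3G(x)=\int_x^{x+1}\bigl(G'(t+2)-2G'(t+1)+G'(t)\bigr)\,dt\ge0.$$
It vanishes if $G$ is a parabola on each block $[3j,3j+3]$.

Take the values of $F(x)=\sum_{j=1}^{m-1}(x-3j)_+^2$ on $X$ and lower the last one by $\varepsilon>0$. These data have $\Lambda=-\varepsilon$, so they are not interpolable.

Now fix $a\in X$, and consider the functions
$$q(x)+\sum_{j=1}^{m-1}c_j(x-t_j)_+^2,\qquad q\text{ a parabola},\quad c_j>0.$$
They are 3-monotone and depend on $2m+1$ parameters. Map the parameters to the $2m+1$ values on $X\setminus\{a\}$. This map is smooth near the parameters $q=0$, $c_j=1$, $t_j=3j$ of $F$. Its derivative there in the direction $(\dot q,\dot c,\dot t)$ is given by the values of
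$$H(x)=\dot q(x)+\sum_{j=1}^{m-1}\bigl(\dot c_j(x-3j)_+^2-2\dot t_j(x-3j)_+\bigr).$$

Suppose $H$ vanishes on $X\setminus\{a\}$. Since $H$ is a parabola on each block, $\Lambda(H)=0$, and so $H(a)=0$ too. Thus $H$ vanishes at $0,1,2$, hence on $[0,3]$. It then vanishes at $3,4,5$, hence on $[3,6]$, and so on. This forces $(\dot q,\dot c,\dot t)=0$.

The derivative is therefore invertible. By the inverse function theorem, all data on $X\setminus\{a\}$ sufficiently close to $F$ are interpolable. Choose $\varepsilon$ small enough to work for every $a\in X$. ∎

**Theorem 4** ([CMP, Theorem 1.4]). *For $m\ge0$, let $P(\eta)$ consist of the point $(-1,0)$, the points $(i,i^3)$ for $0\le i\le2m+1$, and the point $(2m+2,\,(2m+2)^3-6+\eta)$. Then $P(2\cdot2^{-2^m})$ is 3-monotone interpolable and $P(0)$ is not.*

*Proof.* Let $t_j=2j-1+\tau_j$ with $0<\tau_j<1$. Among the integers, $\Delta^3$ of $c_j(x-t_j)_+^2$ can be nonzero only at $2j-3$, $2j-2$ and $2j-1$. Its values there are
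$$c_j(1-\tau_j)^2,\qquad c_j(1+2\tau_j-2\tau_j^2),\qquad c_j\tau_j^2.$$
Put $\varepsilon_0=1$. For $j=1,\dots,m$, choose $\tau_j$ and $c_j$ so that the first two values are $6-\varepsilon_{j-1}$ and $6$, and call the third $\varepsilon_j$. This is possible whenever $0<\varepsilon_{j-1}\le1$, since the ratio of the first two runs from 1 to 0 as $\tau_j$ runs from 0 to 1.

The two equations give $c_j\ge4$ and $\varepsilon_{j-1}=c_j\tau_j(4-3\tau_j)\ge c_j\tau_j$. Hence $0<\varepsilon_j\le\varepsilon_{j-1}^2/4$, so the construction continues, and
$$0<\varepsilon_m\le4\cdot4^{-2^m}\le2\cdot2^{-2^m}.$$

The function $\sum_jc_j(x-t_j)_+^2$ and the data $P(\varepsilon_m)$ have the same third differences, namely $5,6,\dots,6,\varepsilon_m$ (a single $0$ if $m=0$). Adding a parabola therefore gives a 3-monotone interpolant $F$ of $P(\varepsilon_m)$. Adding a nonnegative multiple of $(x-2m-1)_+^2$ handles every $\eta\ge\varepsilon_m$.

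For the converse we use the propagation idea of [CMP]. Suppose $H$ is 3-monotone, $a<b<c<d$, $H(a)\ge0$ and $H(b)=H(c)=0$. The convex function $H'$ is $\le0$ somewhere in $(a,b)$ and vanishes somewhere in $(b,c)$, so it is $\ge0$ from there on. Hence $H(d)\ge0$.

Put $t_0=-1$ and $t_{m+1}=2m+2$. On $[t_j,t_{j+1}]$, whose interior contains the nodes $2j$ and $2j+1$, the function $F$ equals a parabola $\pi_j$. Let $G$ be any 3-monotone interpolant of $P(\eta)$, so that $G(t_0)=F(t_0)$. The observation applied to $H=G-\pi_j$ shows that $G(t_j)\ge F(t_j)$ implies $G(t_{j+1})\ge F(t_{j+1})$. At $t_{m+1}$ this gives $\eta\ge\varepsilon_m>0$. ∎
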